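# A gauge-free proof of the Da Lio–Rivière theorem on anti-self-dual kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Lio and Rivière showed that critical systems $(-\Delta)^{1/4}v=\int H(x,y)v(y)\,dy+f$ with an anti-self-dual structure have $L^p$ regularity for $1\le p<2$. We give a short, complete proof based on Kato's inequality and two geometric series. It needs no change of gauge, three-commutator estimate or Morrey decay.

## 1. Introduction

### The theorem

Let $\Lambda=(-\Delta)^{1/4}$ on $\mathbb R$. For $0<\alpha<1$, let $I_\alpha=(-\Delta)^{-\alpha/2}$, which is convolution with $c_\alpha|x|^{\alpha-1}$. Write $I=I_{1/2}$. Fix $0<\sigma<1/2$ and put $\gamma=\frac12-\sigma$.

Call a measurable kernel $K:\mathbb R^2\to M_m(\mathbb R)$ *admissible* if $K(x,y)=-K(y,x)^\top$ and the functions $k_h(x)=K(x+h,x)$ satisfy
$$
k_h=I_\sigma g_h,\qquad [K]^2:=\int |h|^{1+2\sigma}\|g_h\|_2^2\,dh<\infty .
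$$
This is the condition $(-\Delta)^{\sigma/2}K\in A^{-\sigma}_{2,2}$ of [1].

For $H=K+\omega\,\delta_{x=y}$, the expression $\int H(x,y)v(y)\,dy$ is defined in [1] as $T_Kv+\Omega v$. Here $\Omega=\omega-\int K(\cdot,y)^\top dy$ is assumed antisymmetric, and
$$
\langle T_Kv,\varphi\rangle=\iint(\varphi(x)-\varphi(y))\cdot K(x,y)v(y)\,dy\,dx,\qquad \varphi\in C_c^\infty. \tag{1}
$$

That definition is made for $v\in L^2$. Since the equation is nonlocal, a solution in $L^2_{\rm loc}$ needs a convention at infinity. Ours is
$$
\int\frac{|v(x)|\,dx}{(1+|x|)^{3/2}}<\infty,\qquad 
\tau(x):=\int_{|x-y|>1}K(x,y)v(y)\,dy\in L^p_{\rm loc}, \tag{T}
$$
with the corresponding part of (1) read as $\int\varphi\cdot\tau$.

This loses no generality. Condition (T) is automatic for $v\in L^2+L^\infty$. For $p=1$ it only says that the terms of the equation are defined. For $p>1$ it is necessary for the conclusion below. Section 6 gives the details.

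**Theorem** ([1, Theorem 1]). *Let $K$ be admissible, $\Omega\in L^2_{\rm loc}(\mathbb R,so(m))$, $1\le p<2$ and $f\in L^p_{\rm loc}(\mathbb R,\mathbb R^m)$. If $v\in L^2_{\rm loc}(\mathbb R,\mathbb R^m)$ is a distributional solution, with the convention* (T)*, of*
$$
\Lambda v=T_Kv+\Omega v+f,
$$
*then $\Lambda v\in L^p_{\rm loc}$.*

### Previous proofs

The case $K=0$ is due to Da Lio and Rivière [2], following Rivière's gauge method [4]. The only proof of the general theorem that I know is the one in [1]. It uses:

1. a gauge $P\in\dot H^{1/2}(\mathbb R,SO(m))$, constructed in [2] by Uhlenbeck's continuity method;
2. the three-commutator estimates of [2, 3], and an $L^{2,1}$ estimate for the symmetric part of $P^{-1}\Lambda P$;
3. Lorentz–Besov estimates for $T_K$ and its conjugate by $P$;
4. localization, Morrey decay and a bootstrap.

The first three ingredients show that the homogeneous equation with small coefficients has no nonzero $L^2$ solution. For the fourth, [1] refers to earlier papers.

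Simpler proofs of commutator estimates are given in [8]. Related nonlocal systems are treated in [5, 6, 7], in each case with a gauge.

### What is new

We remove ingredients 1 and 2, the Besov spaces and the Morrey theory. Since $z\cdot\Omega z=0$, Kato's inequality gives
$$
\Lambda z=\Omega z+\Phi\quad\Longrightarrow\quad |z|\le I|\Phi| .
$$
This cannot be applied to $v$, because $T_Kv$ is only a distribution. We apply it to $z=v-Wv$, where $W=\Lambda^{-1}T_K$. For $v\in L^2$ and $f=0$ it gives $|v|\le|Wv|+I|\Omega Wv|$. Hence
$$
\|v\|_{2,\infty}\lesssim(1+\|\Omega\|_2)\|Wv\|_2\lesssim(1+\|\Omega\|_2)[K]\,\|v\|_{2,\infty}.
$$
This is already the uniqueness statement of [1], and $\Omega$ need not be small. The same pointwise inequality gives the optimal integrability of $v$ through a geometric series.

Sections 2–4 contain the entire proof for $1<p<2$, including localization. The endpoint $p=1$, for which [1] gives no separate argument, needs one more inequality. It is proved in Section 5. No result of [1]–[8] is used.

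### Standard tools

We write $\|\cdot\|_{q,s}$ for the norm of the Lorentz space $L^{q,s}$. These spaces increase with $s$, and $L^{q,q}=L^q$. Besides Plancherel's theorem and Young's convolution inequality, we use the following facts (see [13] for the first two).

- **Hölder.** $L^{q_1,2}\cdot L^{q_2,2}\subset L^{q,1}$ if $1/q=1/q_1+1/q_2<1$, and $L^{q,1}\cdot L^{q',\infty}\subset L^1$.
- **Hardy–Littlewood–Sobolev (HLS).** $I_\alpha:L^s\to L^{q,s}\subset L^q$ if $s>1$ and $1/q=1/s-\alpha>0$. Also $I:L^1\to L^{2,\infty}$.
- **Positivity.** $P_t=e^{-t\Lambda}$ is convolution with a probability density, that of the symmetric $\frac12$-stable law.

Matrices carry the Hilbert–Schmidt norm. Implicit constants depend only on $m$, $\sigma$ and the exponents, except in the localization argument.

## 2. Kato's inequality

For $1\le p<2$, define $p^*$ by $1/p^*=1/p-1/2$, and consider the Banach space
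$$
X_p=\{u\in L^2:\Lambda u\in L^p\},\qquad \|u\|_{X_p}=\|u\|_2+\|\Lambda u\|_p .
$$
Put $Q_t=\int_0^tP_s\,ds$. Its kernel is nonnegative and increases to that of $I$ as $t\to\infty$. Taking Fourier transforms gives
$$
u-P_tu=Q_t\Lambda u\qquad(u\in X_p). \tag{2}
$$
Since $P_tu\to0$ in $L^2$ as $t\to\infty$, we get $u=I\Lambda u$. Thus $X_p$ embeds in $L^{p^*}$, by HLS if $p>1$ and by definition if $p=1$.

The next lemma is Kato's inequality [9], with the usual semigroup proof (compare [10]; see [11] for recent nonlocal versions).

**Lemma 1.** *If $z\in L^2$, $\Omega\in L^2(\mathbb R,so(m))$, $\Phi\in L^1$ and $\Lambda z=\Omega z+\Phi$, then $|z|\le I|\Phi|$ almost everywhere.*

*Proof.* Note that $z\in X_1$. Let $e=z/|z|$, with $e=0$ where $z=0$. Since $e\cdot P_tz\le P_t|z|$, identity (2) gives
$$
(1-P_t)|z|\le e\cdot Q_t\Lambda z .
$$
Apply the positive operator $Q_N/t$, and use $Q_N(1-P_t)=(1-P_N)Q_t$. As $t\to0$, the operators $Q_t/t$ tend strongly to the identity on $L^1$ and on $L^2$. Therefore
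$$
(1-P_N)|z|\le Q_N(e\cdot\Lambda z)=Q_N(e\cdot\Phi)\le I|\Phi| .
$$
Let $N\to\infty$. ∎

## 3. The operator $W=\Lambda^{-1}T_K$

Define
$$
G(x)^2=\int|h|^{1+2\sigma}|k_h(x)|^2dh,\qquad g(x)^2=\int|h|^{1+2\sigma}|g_h(x)|^2dh .
$$
Then $\|g\|_2=[K]$, and $G\le I_\sigma g$ by Minkowski's inequality. So HLS gives $\|G\|_{1/\gamma,2}\lesssim[K]$. In particular $G\in L^{1/\gamma}\subset L^2_{\rm loc}$. Since $|K(x,y)|=|K(y,x)|$, Cauchy–Schwarz gives, for any function $w$,
$$
\int|K(x,x+h)|\,|w(h)|\,dh\le G(x)\Big(\int\frac{|w(h)|^2}{|h|^{1+2\sigma}}\,dh\Big)^{1/2}. \tag{3}
$$
Set
$$
B_Ku(x)=\int K(x,y)(u(y)-u(x))\,dy,\qquad \mathcal Bu(x)=\int|K(x,y)|\,|u(y)-u(x)|\,dy .
$$

**Lemma 2.** *Let $1<s\le2$ and $F\in L^s$. If $s=2$, assume also $F\in L^1$, so that $IF$ is defined. Then*
$$
\|\mathcal BIF\|_{s,1}\lesssim[K]\,\|F\|_s .
$$

The case $s=2$ corresponds to the $L^{2,1}$ estimate in [1, §2]. The bound for the square function $D$ below is known [14; 7, §2], but we prove it directly.

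*Proof.* By (3), $\mathcal BIF\le GD$, where $D(x)$ is the norm in $L^2(dh/|h|)$ of
$$
\frac{IF(x+h)-IF(x)}{|h|^{\sigma}}=c_{1/2}\int\mu(h/y)\,|y|^{\gamma}F(x+y)\,\frac{dy}{|y|},
\qquad \mu(t)=\frac{|1-t|^{-1/2}-1}{|t|^{\sigma}} .
$$
This is a convolution on the multiplicative group $\mathbb R\setminus\{0\}$. The function $|\mu|$ behaves like $|t|^{1-\sigma}$ at $0$, like $|1-t|^{-1/2}$ at $1$, and like $|t|^{-\sigma}$ at infinity. So $\mu\in L^b(dt/|t|)$ for $1\le b<2$.

Fix $1<a<s$. Young's inequality on this group, with $1/a+1/b=3/2$, gives
$$
D(x)^a\lesssim\int|y|^{a\gamma-1}|F(x+y)|^a\,dy\lesssim I_{a\gamma}(|F|^a)(x).
$$
Apply HLS to $|F|^a\in L^{s/a}$. This gives $\|D\|_{q,2}\lesssim\|D\|_{q,s}\lesssim\|F\|_s$, where $1/q=1/s-\gamma>0$. Hölder's inequality for the product $GD$ finishes the proof. ∎

Consequently
$$
\|\mathcal Bu\|_p\lesssim[K]\,\|u\|_{X_p} \tag{4}
$$
for $1<p<2$. Section 5 proves (4) for $p=1$.

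**Lemma 3.** *There is a linear operator $W$, with $\Lambda Wu=T_Ku$ for all $u\in L^2$, that has norm $\lesssim[K]$ as a map*
$$
L^{r,\infty}\to L^r\quad(2\le r<\infty)\qquad\text{and}\qquad X_p\to X_p\quad(1\le p<2).
$$

*Proof.* Define $W$ by duality:
$$
\int Wu\cdot F=-\int u\cdot B_KIF\qquad(F\in L^1\cap L^\infty).
$$
Lemma 2 with $s=r'$ gives the first bound.

For a test function $\varphi$ we have $\Lambda\varphi\in L^1\cap L^\infty$ and $\varphi=I\Lambda\varphi$. Hence $\mathcal B\varphi\in L^2$, and (1) converges absolutely for $u\in L^2$. Using $K(x,y)^\top=-K(y,x)$, we find
$$
\langle T_Ku,\varphi\rangle=-\int u\cdot B_K\varphi=\int Wu\cdot\Lambda\varphi .
$$
Thus $\Lambda Wu=T_Ku$.

It remains to show that $\|T_Ku\|_p\lesssim[K]\|u\|_{X_p}$. Suppose first that $K$ is supported in $\{1/n<|x-y|<n\}$. By (3), the two terms of (1) then converge separately, and
$$
T_Ku=B_Ku+Su,\qquad S(x)=\int\big(K(x,y)-K(y,x)\big)dy=\int\big(k_h(x-h)-k_h(x)\big)dh .
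$$
By Cauchy–Schwarz and scaling,
$$
|\hat S(\xi)|^2=\Big|\int\frac{e^{-ih\xi}-1}{|\xi|^\sigma}\,\hat g_h(\xi)\,dh\Big|^2\lesssim\int|h|^{1+2\sigma}|\hat g_h(\xi)|^2dh .
$$
So $\|S\|_2\lesssim[K]$ and $\|Su\|_p\lesssim[K]\|u\|_{p^*}$. Together with (4), this gives the bound.

For general $K$, apply this bound to the truncations $K_n=K1_{\{1/n<|x-y|<n\}}$ and to their differences. Since $[K-K_n]\to0$, the sequence $T_{K_n}u$ is Cauchy in $L^p$. Its limit is $T_Ku$, by dominated convergence in (1). ∎

## 4. Proof of the theorem

**Proposition 4.** *For $1\le p<2$ there is $\varepsilon=\varepsilon(m,\sigma,p)>0$ with the following property. Suppose $\Omega\in L^2(\mathbb R,so(m))$ and $[K](1+\|\Omega\|_2)\le\varepsilon$. If $u\in L^2$, $F\in L^1\cap L^p$ and*
$$
\Lambda u=T_Ku+\Omega u+F,
$$
*then $u\in X_p$.*

*Proof.* Put $z=u-Wu\in L^2$ and $\Phi=\Omega Wu+F\in L^1$. Then
$$
\Lambda z=\Omega u+F=\Omega z+\Phi. \tag{5}
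$$

*Step 1: $u\in L^{p^*}$.* For $p=1$ this is the hypothesis, so let $p>1$. Lemma 1 gives $|z|\le I|\Phi|$. Choose measurable vector fields $e_1,e_2$ of length at most $1$ with $z=e_1I|\Phi|$ and $|\Phi|=e_2\cdot\Phi$. Keeping them fixed, define the linear operator $R\Psi=e_1I(e_2\cdot\Psi)$. Then $z=R\Phi$, that is,
$$
u=Au+RF,\qquad A=W+R\,\Omega W .
$$
Lemma 3, Hölder's inequality and HLS give bounded maps
$$
L^{2,\infty}\xrightarrow{W}L^2\xrightarrow{\Omega}L^1\xrightarrow{R}L^{2,\infty},
\qquad
L^{p^*}\xrightarrow{W}L^{p^*}\xrightarrow{\Omega}L^p\xrightarrow{R}L^{p^*}.
$$
So for small $\varepsilon$, the operator $A$ has norm at most $1/2$ on both $L^{2,\infty}$ and $L^{p^*}$. The first bound gives $u=\sum_{n\ge0}A^nRF$. The second shows that this series converges in $L^{p^*}$.

*Step 2: $u\in X_p$.* Now $\Omega u\in L^p$, so $z\in X_p$ by (5). For small $\varepsilon$, the operator $W$ has norm at most $1/2$ on both $L^2$ and $X_p$. The first bound gives $u=\sum_{n\ge0}W^nz$. The second shows that this series converges in $X_p$. ∎

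Using a map that contracts two spaces at once is the familiar device of "regularity lifting"; see [12].

**Proof of the theorem.** Fix $\eta\in C_c^\infty(-L,L)$ and put $u=\eta v$. We show that $\eta\Lambda v\in L^p$. Only the equation on $(-L,L)$ is used, so we may set $\Omega=0$ outside this interval.

*Making the kernel small.* For $0<\delta\le1$, let $K^\delta=K1_{\{|x-y|\le\delta\}}$. This kernel is admissible, and $[K^\delta]\to0$ as $\delta\to0$. We have $T_Kv=T_{K^\delta}v+Vv+\tau_\delta$, where
$$
V(x)=-\int_{|x-y|>\delta}K(y,x)\,dy,\qquad \tau_\delta(x)=\int_{|x-y|>\delta}K(x,y)v(y)\,dy .
$$
By (3), $|V|\le C_\delta G$ and $|\tau_\delta-\tau|(x)\le C_\delta G(x)\|v\|_{L^2(x-1,x+1)}$. Hence $V\in L^{1/\gamma}$ and $\tau_\delta\in L^p_{\rm loc}$.

*Cutting off.* We have $\Lambda u=\eta\Lambda v+E_1$ and $T_{K^\delta}u=\eta T_{K^\delta}v+E_2$, where
$$
E_1(x)=c\int\frac{\eta(x)-\eta(y)}{|x-y|^{3/2}}\,v(y)\,dy,\qquad 
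E_2(x)=\int K^\delta(x,y)(\eta(y)-\eta(x))v(y)\,dy .
$$
Both errors lie in $L^1\cap L^2$:

- The part $|y|\le2L$ of $E_1$ is dominated by the convolution of $|v|1_{[-2L,2L]}$ with the integrable function $C\min(|h|^{-1/2},|h|^{-3/2})$.
- The rest of $E_1$ has compact support and is bounded, by (T).
- $E_2$ has compact support. Also $|E_2|\le CG$ by (3), because $|\eta(x+h)-\eta(x)|^2|h|^{-1-2\sigma}$ is bounded.

Therefore
$$
\Lambda u=T_{K^\delta}u+\Omega u+(Vu+F_0),\qquad F_0=\eta(f+\tau_\delta)+E_1-E_2\in L^1\cap L^p. \tag{6}
$$

*The lower-order term $Vu$.* Take an integer $N\ge1/\sigma$, and define $p_0=1,\dots,p_N=p$ by spacing the numbers $1/p_j$ equally. Fix $\delta$ so small that Proposition 4 applies to $K^\delta$ and $\Omega$ for each of $p_1,\dots,p_N$.

We know that $u\in L^{p_0^*}=L^2$. Suppose $u\in L^{p_j^*}$ with $j<N$. Since $u$ has compact support and
$$
\frac1{p_j^*}+\gamma=\frac1{p_j}-\sigma\le\frac1{p_{j+1}},
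$$
we have $Vu\in L^1\cap L^{p_{j+1}}$. Proposition 4 applied to (6) gives $u\in X_{p_{j+1}}\subset L^{p_{j+1}^*}$.

After $N$ steps we obtain $u\in X_p$. Hence $\eta\Lambda v=\Lambda u-E_1\in L^p$. ∎

## 5. Inequality (4) for $p=1$

Let $u\in X_1$ and $F=\Lambda u$. Choose a smooth even function $\phi\ge0$ supported in $[-1,1]$, normalized so that $\int_0^\infty t^{-1/2}\phi(x/t)\,dt/t$ is the kernel of $I$. Then
$$
u=\int_0^\infty u_t\,\frac{dt}t,\qquad u_t=t^{-1/2}\phi(\cdot/t)*F,\qquad \hat u_t(\xi)=|t\xi|^{1/2}\hat\phi(t\xi)\hat u(\xi).
$$
Put $U_t(x)=\big(|u_t(x)|^2+t\int_{x-t}^{x+t}|u_t'|^2\big)^{1/2}$. The support of $\phi$ and Plancherel's theorem give, respectively,
$$
U_t(x)\lesssim t^{-1/2}\int_{x-2t}^{x+2t}|F|,\qquad \int_0^\infty\|U_t\|_2^2\,\frac{dt}t\lesssim\|u\|_2^2 . \tag{7}
$$
Moreover,
$$
|u_t(x)-u_t(y)|\le\min(1,|x-y|/t)^{1/2}\,\big(U_t(x)+U_t(y)\big).
$$
By (3), $\int|K(x,y)|\min(1,|x-y|/t)^{1/2}dy\lesssim t^{-\sigma}G(x)$. Using the symmetry of $|K|$ and $G\le I_\sigma g$, we obtain
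$$
\|\mathcal Bu\|_1\lesssim\int GZ\le[K]\,\|I_\sigma Z\|_2,\qquad Z=\int_0^\infty t^{-\sigma}U_t\,\frac{dt}t .
$$

It remains to prove that $M:=\|I_\sigma Z\|_2\lesssim\|u\|_2+\|F\|_1$. By monotone convergence we may restrict the scales in $Z$ to $[1/n,n]$, provided the bound is uniform in $n$. Then $Z\in L^1\cap L^\infty$, so $M<\infty$. By symmetry,
$$
M^2=\int Z\,I_{2\sigma}Z=2c_{2\sigma}\iint_{s<t}\iint\frac{t^{-\sigma}U_t(x)\,s^{-\sigma}U_s(y)}{|x-y|^{2\gamma}}\,dx\,dy\,\frac{ds}s\frac{dt}t .
$$

*The region $|x-y|>8t$.* Insert the first bound of (7) for both factors. If $|x'-x|\le2t$ and $|y'-y|\le2s$, then $t<|x'-y'|\le2|x-y|$. After integrating in $x$ and $y$, this region contributes at most a constant times
$$
\iint\frac{|F(x')||F(y')|}{|x'-y'|^{2\gamma}}\Big(\iint_{0<s<t<|x'-y'|}(st)^\gamma\,\frac{ds}s\frac{dt}t\Big)dx'\,dy'\lesssim\|F\|_1^2 .
$$

*The region $|x-y|\le8t$.* Drop the restriction $s<t$. The contribution is at most a constant times
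$$
\int_0^\infty\langle U_t,\rho_t*Z\rangle\,\frac{dt}t,\qquad \rho_t(x)=t^{-\sigma}|x|^{2\sigma-1}1_{\{|x|\le8t\}} .
$$
Since $\big|\int_0^\ell x^{2\sigma-1}\cos x\,dx\big|\lesssim\min(\ell,1)^{2\sigma}$, we have
$$
|\hat\rho_t(\xi)|\lesssim t^{-\sigma}\min(t,1/|\xi|)^{2\sigma},\qquad\text{so}\qquad \int_0^\infty|\hat\rho_t(\xi)|^2\,\frac{dt}t\lesssim|\xi|^{-2\sigma}.
$$
Plancherel's theorem gives $\int_0^\infty\|\rho_t*Z\|_2^2\,dt/t\lesssim M^2$. By Cauchy–Schwarz and the second bound of (7), this region contributes $\lesssim\|u\|_2M$.

Thus $M^2\lesssim\|F\|_1^2+\|u\|_2M$, and so $M\lesssim\|F\|_1+\|u\|_2$. ∎

## 6. The conventions lose no generality

This section is not used in the proof.

**When (T) is automatic.** Suppose $\int|v|^2(1+|x|)^{-1-2\sigma}dx<\infty$, as holds for $v\in L^2+L^\infty$. Cauchy–Schwarz gives the first part of (T). Inequality (3) gives $|\tau|\le CG$ on bounded sets, and hence the second part.

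**(T) is necessary.** Suppose only that the equation is defined, that is, (T) holds with exponent $1$. Suppose also that $f$ and $\Lambda v$ lie in $L^p_{\rm loc}$. Then $u=\eta v\in X_p\subset L^{p^*}$. Take $\delta=1$ in the identity (6). By Lemma 3, every term other than $\eta\tau$ lies in $L^p$. Hence $\tau\in L^p_{\rm loc}$. So our theorem covers every solution for which the conclusion is true.

**(T) cannot simply be omitted when $p>1$.** Take $m=1$, $\Omega=0$ and $1<q<p$. Choose $a\in L^q\setminus L^p$ supported in $[-1,0]$. Write $a=\sum_{n\ge1}a_n$ with $a_n\in C_c^\infty(-1,0)$ and $\sum\|a_n\|_q<\infty$.

Since $\sigma<1/2$, there are narrow nonnegative bumps $b_n,w_n\in C_c^\infty(n,n+1)$ with $\int b_nw_n=1$, $\|w_n\|_1=2^{-n}$, and $\|b_n\|_{H^\sigma}$ as small as we wish. Set
$$
K(x,y)=\sum_n\big(a_n(x)b_n(y)-b_n(x)a_n(y)\big),\qquad v=Ia+\sum_nw_n\in L^2_{\rm loc}.
$$
If the $b_n$ are small enough, then $K$ is admissible and $\sum\|a_n\|_\infty\|b_n\|_1<\infty$. The integral (1) converges absolutely, and
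$$
T_Kv-a=\sum_na_n\int b_n\,Ia-\sum_nb_n\int a_nv+v\int K(\cdot,y)\,dy\in L^2_{\rm loc}.
$$
Also $\Lambda v-a$ is smooth. Therefore $f:=\Lambda v-T_Kv\in L^2_{\rm loc}$, while $\Lambda v\notin L^p_{\rm loc}$. The statement of [1] for $v\in L^2_{\rm loc}$ must therefore be read with (T).

**Additive constants in $k_h$.** The function $(-\Delta)^{\sigma/2}k_h$ determines $k_h$ only up to a constant $\kappa(h)$. We took $\kappa=0$, as [1] does when it applies the Sobolev embedding. If $K\in L^1_{\rm loc}$, as assumed in [1], the proof also allows $\kappa\neq0$.

Indeed, averaging $k_h=\kappa(h)+I_\sigma g_h$ over $x\in[0,1]$ shows that $\kappa1_{[-1,1]}=\kappa_1+\kappa_2$, with $\kappa_1\in L^1(-1,1)$ and $|h|^{1/2+\sigma}\kappa_2\in L^2(-1,1)$. We have $\kappa(h)=-\kappa(-h)^\top$, and after symmetrizing the same holds for both pieces.

The term $T_{\kappa_1(x-y)}v\in L^2_{\rm loc}$ can be added to $f$. The kernel $\kappa_2(x-y)$ becomes admissible after multiplication by a wide smooth cutoff $\chi(x+y)$, which does not change the equation on $(-L,L)$. Whenever the equation is defined, the part $|x-y|>1$ of $\kappa$ is included in $\tau$ and adds only a constant matrix to $V$.
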